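\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A short proof of the global existence and large time behavior
of smooth 3D Euler flows in an expanding ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Xu and H. Yin proved that the uniform expansion of an irrotational isentropic gas with
$1<\g<\frac43$ in the ball $|x|\le 1+Lt$ is globally stable. We give a short proof of this stability theorem
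in full, with an explicit dependence of the smallness threshold on $L$. After a rescaling, the problem is a damped Euler system
in a fixed ball on a finite time interval, and one unweighted $H^3$ estimate suffices.
We also treat a wall that starts from rest, under smallness conditions proportional to $L$.
For such a wall Xu and Yin state a threshold independent of $L$. That version does not follow
from their stability theorem, and it is not proved here.
\end{abstract}

\noindent{\bf Keywords:} Compressible Euler equations, expanding ball, global existence,
singular damping, energy estimate, non-resonance

\section{Introduction}

Let an inviscid gas fill a ball of prescribed radius $R_0\in C^6[0,\infty)$, where
\[
R_0(0)=1,\qquad R_0'(0)=R_0''(0)=0,\qquad R_0(t)=R(t):=1+Lt\quad\text{for }t\ge1,
\]
and $L>0$. In $\Omega_0=\{t\ge0,\ |x|\le R_0(t)\}$ the density $\rho$ and the velocity $u$ solve
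\begin{equation}\label{euler}
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\g=0,\qquad 1<\g<\tfrac43 .
\end{equation}
With $S$ the unit ball of $\mathbb R^3$, the initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,u)|_{t=0}=(\rho_0,u_0)\ \text{ in }S,\qquad u\cdot\frac{x}{|x|}=R_0'(t)\ \text{ for }|x|=R_0(t).
\end{equation}
Sobolev spaces on the moving ball are defined by pulling back to $S$. The data are called
\emph{compatible} if the boundary condition and its first three time derivatives along the wall,
computed from the equations, hold at $t=0$. For a pair $W=(\rho,u)$ and $O\in SO(3)$ we put
$W^O(x)=(\rho(Ox),O^{-1}u(Ox))$. The average $\Pi W$ of $W^O$ over $SO(3)$ is the spherically symmetric part of $W$.

\begin{theorem}\label{t1}
For every $K\ge1$ there is $h_0=h_0(\g,K)>0$ with the following property. Let $0<L<h_0$, let
$\rho_0,u_0\in H^4(S)$ be compatible with $\rot u_0=0$, and assume
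\begin{gather}
\sup_{0\le t\le1,\ 1\le k\le5}|R_0^{(k)}(t)|+\|\rho_0-1\|_{H^4(S)}+\|u_0\|_{H^4(S)}\le KL,\label{h1}\\
\|(\rho_0,u_0)-\Pi(\rho_0,u_0)\|_{L^2(S)}\le h_0L.\label{h2}
\end{gather}
Then \eqref{euler}--\eqref{ibc} has a global solution
$(\rho,u)\in C([0,\infty),H^4)\cap C^1([0,\infty),H^3)$ with $\rot u\equiv0$. For $t\ge1$ it satisfies
\begin{gather}
\frac1{2R^3(t)}\le\rho(t,x)\le\frac3{2R^3(t)},\label{c1}\\
\Big|u-\frac{Lx}{R(t)}\Big|+R(t)\Big|\na\Big(u-\frac{Lx}{R(t)}\Big)\Big|\le C(\g)\,R(t)^{-3(\g-1)/2}.\label{c2}
\end{gather}
\end{theorem}

\begin{remark}
Fix any smooth $\chi$ that vanishes near $t=0$ and equals $t$ for $t\ge1$. For all small $L$, Theorem \ref{t1}
applies to the wall $R_0=1+L\chi$ and to all compatible irrotational data, symmetric or not, with
$\|\rho_0-1\|_{H^4}+\|u_0\|_{H^4}\le h_0L$.
\end{remark}

\begin{remark}\label{gap}
Theorem \ref{t1} has all the conclusions of \cite[Theorem 1.1]{XY}, but its smallness hypothesis is more restrictive.
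In the printed statement of \cite{XY}, condition \eqref{h2} is absent and $KL$ is replaced by a constant $\ve_0$
independent of $L\in(0,h_0)$. We neither prove nor disprove that version.

The argument of \cite{XY} does not establish it either. It observes in (6.11) that the state at $t=1$ is
close to $(1,0)$, and then invokes the stability theorem (Theorem \ref{t2} below). The threshold of that theorem depends on $L$,
in \cite{XY} as here, and the perturbation at $t=1$ is never compared with it. A threshold independent of $L$ would keep all
small irrotational sound waves in an almost motionless ball smooth for arbitrarily long times.
One cannot simply shrink $\ve_0$ at will with $L$, because $R_0'(1)=L$ makes the hypothesis empty when $\ve_0\le L$.
This is why we allow an arbitrary $K$ in \eqref{h1}.
\end{remark}

\begin{remark}
Expansion is known to produce global smooth Euler flows in the whole space \cite{Gr,Se} and with a free vacuum
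boundary \cite{HJ,SS}. For viscous gases in expanding balls see \cite{YZ} and its references.
\end{remark}

The central result of \cite{XY} concerns potential flows $u=\na\Phi$ in $\Omega=\{t\ge0,\ |x|\le R(t)\}$.
Let $h(\rho)=\frac{\g}{\g-1}\rho^{\g-1}$ be the enthalpy and $B_0>0$ the Bernoulli constant. The problem is
\begin{equation}\label{pot}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho\na\Phi)=0,\qquad h(\rho)=B_0-\p_t\Phi-\tfrac12|\na\Phi|^2&&\text{in }\Omega,\\
&\p_r\Phi=L&&\text{for }|x|=R(t),\\
&\Phi=\tfrac12L|x|^2+\ve\Phi_0,\qquad \p_t\Phi=-\tfrac12L^2|x|^2+\ve\Phi_1&&\text{for }t=0.
\end{aligned}\right.
\end{equation}
Replacing $\Phi$ by $\la^{-1}\Phi(t/\la,x)$ turns $(B_0,L)$ into $(B_0/\la^2,L/\la)$, so we take $B_0=h(1)$.

\begin{theorem}[{\cite[Theorem 1.2]{XY}}]\label{t2}
There is $c=c(\g)>0$ such that the following holds for every $L>0$. Let $(\Phi_0,\Phi_1)\in H^5(S)\times H^4(S)$ be normalized by
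$\|\Phi_0\|_{H^4}+\|\Phi_1\|_{H^3}\le1$, let $0<\ve<cL/(1+L)^2$, and let the data in \eqref{pot} be compatible.
Then \eqref{pot} has a global solution $\Phi\in C([0,\infty),H^5)\cap C^1([0,\infty),H^4)$, and
\eqref{c1}--\eqref{c2} hold for all $t\ge0$. In particular $\rho>0$, and $\rho\to0$ as $t\to\infty$.
\end{theorem}

The only earlier proof we know is that of \cite{XY}. It uses weighted space-time multipliers, commutation with
three families of vector fields, a decomposition of the domain and weighted interpolation inequalities. We replace these tools by three observations.

\begin{enumerate}
\item In rescaled variables the ball is fixed and the time interval is finite. The price is a damping
coefficient $b$ that blows up at the final time.
\item Space derivatives commute with the damping. For the rescaled enthalpy $q$ and velocity $v$, the pair
$(\Delta\dv v,\na\Delta q)$ solves an acoustic system and controls the $H^3$ norm. An explicit quadratic correction
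makes its boundary condition homogeneous.
\item The correction contains $b$ only through a square $|z|^2$, and $z$ is itself damped exactly when $\g<\frac43$.
\end{enumerate}

Several ingredients are borrowed. Working relative to an expanding flow is the method of \cite{Gr,HJ,Se,SS},
and compactifying time at the cost of a singular term of good sign is familiar from cosmological fluids \cite{Ol}.
Differentiating the wall condition along the flow and using Neumann estimates is classical \cite{BV,Eb}, and
higher order boundary conditions with quadratic corrections also occur in \cite[Section 5]{XY}.
For Theorem \ref{t1} we use averaging over fast oscillations, as in \cite{Sc}, and the absence of
quadratic resonance among radial modes, which is known in nonlinear acoustics \cite{Ch,KY}.
Apart from Sobolev inequalities and elliptic regularity, the only result we quote is Koch's local theory \cite{Ko}.

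Section 2 contains the rescaling and the local theory, Section 3 the boundary identities, and Section 4 the energy estimate.
Section 5 is needed only for Theorem \ref{t1}, where it supplies the comparison discussed in Remark \ref{gap}.
Both theorems are proved in Section 6.

\section{Background solution and reformulation in a fixed ball}

Let $\cR$ stand for $R_0$ or $R$, according to the problem. Put $\ka=\frac32(\g-1)\in(0,\frac12)$ and
\begin{equation}\label{scal}
y=\frac x{\cR},\quad s=\int_0^t\cR^{-1-\ka}dt',\quad \rho=\cR^{-3}\varrho,\quad
u=\dot\cR y+\cR^{-\ka}v,\quad q=h(\varrho)-h(1).
\end{equation}
From now on a dot denotes $d/dt$, a prime denotes $d/ds$, and space derivatives are taken in $y\in S$. We write
\[
U=(q,v),\qquad D=\p_s+v\cdot\na,\qquad\theta=\dv v,\qquad a=\g\varrho^{\g-1}=\g+(\g-1)q .
\]
Since $\p_t+u\cdot\na_x=\cR^{-1-\ka}D$ and $h(\rho)=\cR^{-2\ka}h(\varrho)$, the Euler system becomes
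\begin{equation}\label{sys}
Dq+a\theta=0,\qquad (D+b)v+\na q=-fy\quad\text{in }S,\qquad y\cdot v=0\quad\text{on }\p S,
\end{equation}
where $b=(1-\ka)\dot\cR\cR^\ka$ and $f=\ddot\cR\cR^{1+2\ka}$ depend only on $s$. The field $v$ is a gradient.
The half line $t\ge0$ corresponds to a bounded interval $0\le s<s_*$.

We call \emph{uniform phase} the range $t\ge0$ if $\cR=R$, and the range $t\ge1$ if $\cR=R_0$. There
the background solution $(\rho,u)=(R^{-3},Lx/R)$ is $U=0$, and
\begin{equation}\label{unif}
f=0,\qquad s_*-s=\frac{R^{-\ka}}{\ka L},\qquad b=\frac{1-\ka}{\ka(s_*-s)},\qquad b'=(1-\mu)b^2,\qquad
\mu:=\frac{1-2\ka}{1-\ka}>0 .
\end{equation}

We denote the norms of $H^k(S)$ and $L^2(S)$ by $\|\cdot\|_k$ and $\|\cdot\|$. The constants $C,C_0,C_1,C_2\ge1$ and $c_0,c_1\in(0,1)$ depend
only on $\g$. We take $c_0$ so small that
\begin{equation}\label{small}
\|U\|_3\le c_0\quad\Longrightarrow\quad \|U\|_{C^1}\le1,\quad|\varrho-1|\le\tfrac12,\quad|v|^2\le\tfrac12a .
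\end{equation}

We use the following case of Koch's theorem \cite[Theorem 1.1]{Ko}; see also \cite[Appendix A]{AA}.
Write $\p=(\p_0,\dots,\p_3)=(\p_t,\na_y)$. Let $F^0,\dots,F^3$ be $C^5$ functions of $(t,y,\xi)$ on a relatively open set
$\mathcal U\subset[0,\infty)\times\bar S\times\mathbb R^4$. Assume that $A^{ik}=\p F^i/\p\xi_k$ is symmetric,
that $A^{00}<0$, and that $(A^{ik})_{1\le i,k\le3}$ is positive definite. For compatible data in $H^5\times H^4$ with graph in $\mathcal U$, the problem
\[
\sum_{i=0}^3\p_i\big(F^i(t,y,\p\Psi)\big)=0\ \text{ in }S,\qquad\sum_{i=1}^3y_iF^i(t,y,\p\Psi)=0\ \text{ on }\p S
\]
has a unique maximal solution $\Psi\in\bigcap_{k\le2}C^k([0,t_*),H^{5-k})$. If $t_*<\infty$, then either the graph of $\p\Psi$ is not
relatively compact in $\mathcal U$, or $\int_0^{t_*}\|\p^2\Psi\|_{L^\infty}dt=\infty$.

\begin{lemma}\label{loc}
Compatible irrotational data $U(0)\in H^4$ with $\|U(0)\|_3\le c_0$ generate a potential flow on a maximal interval $0\le t<t_*$, with
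$\Phi\in C(H^5)\cap C^1(H^4)$ and $U\in C(H^4)\cap C^1(H^3)$. If $\|U\|_3\le c_0$ on this interval, then $t_*=\infty$.
\end{lemma}

\begin{proof}
Let $\Psi(t,y)=\Phi(t,\cR y)$. Its initial data are determined, up to a constant, by $u=\na_x\Phi$ and Bernoulli's law in \eqref{pot}.
Conservation of mass and the wall condition take Koch's form with
\[
F^0=\varrho=\cR^3h^{-1}\Big(B_0-\p_t\Psi+\frac{\dot\cR}{\cR}\,y\cdot\na\Psi-\frac{|\na\Psi|^2}{2\cR^2}\Big),\qquad
F^i=\varrho\Big(\frac{\p_i\Psi}{\cR^2}-\frac{\dot\cR}{\cR}\,y_i\Big).
\]
These functions are $C^5$ because $\cR\in C^6$. For $i,k\ge1$,
\[
A^{00}=-\frac{\varrho\cR^{2\ka}}a,\qquad A^{0i}=A^{i0}=-\frac{\varrho\cR^{\ka-1}v_i}a,\qquad
A^{ik}=\frac{\varrho}{\cR^2}\Big(\delta_{ik}-\frac{v_iv_k}a\Big).
\]
So we may take $\mathcal U=\{\frac14<\varrho<2,\ |v|^2<\frac34a\}$. On a bounded time interval, \eqref{small} keeps the graph of $\p\Psi$ in a compact subset of
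$\mathcal U$ and bounds $\na\p\Psi$. The equation then bounds $\p_t^2\Psi$.
\end{proof}

\section{The basic estimates and the boundary identities}

In Sections 3--5, $U$ is a solution given by Lemma \ref{loc}, on an interval where $\|U\|_3\le c_0$. Set
\[
n(s)=\|U\|_3+|b|\,\|v\|_2,\qquad m(s)=\|U\|_{W^{2,4}}+|b|\,\|v\|_2 .
\]
By Sobolev embedding, $\|U\|_{C^1}\le Cm$ and $m\le Cn$. Let $\La=y\cdot\na$, which is the normal derivative on $\p S$.

\begin{lemma}\label{lin}
{\rm(i)} If $k\in\{0,2\}$, $\beta=\beta(s)$ and $X\in C(H^{k+1})\cap C^1(H^k)$, then for almost every $s$
\[
\|X\|_k'+\beta\|X\|_k\le\|(D+\beta)X\|_k+Cm\|X\|_k .
\]
{\rm(ii)} Let $(a_1,a_2)=(a,1)$ or $(1,a)$, and let $\beta_1,\beta_2\ge0$. If $X,Y\in C(H^1)\cap C^1(L^2)$ satisfy
\[
(D+\beta_1)X+a_1\dv Y=F_1,\qquad(D+\beta_2)Y+a_2\na X=F_2,\qquad y\cdot Y|_{\p S}=0,
\]
then
\[
\|(X,Y)(s)\|\le C\|(X,Y)(s_0)\|+C\int_{s_0}^s\big(m\|(X,Y)\|+\|F_1\|+\|F_2\|\big).
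\]
{\rm(iii)} If $0\le k\le2$ and $\La\phi=\psi$ on $\p S$, then $\|\na\phi\|_{k+1}\le C(\|\Delta\phi\|_k+\|\psi\|_{k+1})$.
\end{lemma}

\begin{proof}
As $v$ is tangent to $\p S$, we have $(\int_SE)'=\int_S(DE+\theta E)$ for any density $E$.
For (i) take $E=\sum_{|\alpha|\le k}|\p^\alpha X|^2$ and use $\|[\p^\alpha,v\cdot\na]X\|\le C\|v\|_{W^{2,4}}\|X\|_k$.
For (ii) take $E=a_2X^2+a_1|Y|^2$. The damping terms have a good sign, $|Da|\le Cm$, and the cross terms give
$-2\int a\dv(XY)=2\int XY\cdot\na a$. Part (iii) is the standard estimate for the Neumann problem.
\end{proof}

A \emph{quadratic term} is a finite sum of products $c(y,U,\na U)\,\p^\alpha U_i\,\p^\beta U_j$ of space derivatives with $|\alpha|\le1$ and $|\beta|\le2$,
where $c$ is a fixed function, smooth on $\{a>0\}$. In particular it contains neither $b$ nor $f$.

\begin{lemma}\label{quad}
A quadratic term $Q$ satisfies $\|Q\|_1\le Cmn$ and $\|DQ\|\le Cmn+C|f|$. Moreover,
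$\|[\p^\alpha,v\cdot\na]U\|+\|[\p^\alpha,a]\theta\|\le Cmn$ for $|\alpha|=3$.
\end{lemma}

\begin{proof}
Let $[U]_k=\sum_{|\alpha|\le k}|\p^\alpha U|+|b|\sum_{|\alpha|<k}|\p^\alpha v|$. By \eqref{sys} and \eqref{small},
$|D\p^\alpha U|\le C[U]_{|\alpha|+1}+C|f|$ for $|\alpha|\le2$. Hence $Q$, $\na Q$, $DQ$ and the commutators are bounded pointwise by
$C([U]_1[U]_3+[U]_2^2)$, with an additional $C|f|[U]_2$ in the case of $DQ$. Finally,
$\|[U]_1\|_{L^\infty}+\|[U]_2\|_{L^4}\le Cm$ and $\|[U]_3\|\le Cn$.
\end{proof}

\begin{lemma}\label{bdy}
Let $G=(3v-\La v)\cdot\na q-(\g-1)\theta\La q$. There is a quadratic term $Q$ such that, on $\p S$,
\begin{equation}\label{b123}
\La q=|v|^2-f,\qquad a\La\theta=G+2b|v|^2+f',\qquad\La\Delta q=g,
\end{equation}
where $g$ is defined in all of $S$ by
\begin{equation}\label{defg}
g=Q+\frac1a\Big(2(b^2-b')|v|^2+4b\,v\cdot\na q+(5-3\g)f\La q-f''-bf'\Big).
\end{equation}
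\end{lemma}

\begin{proof}
The field $D$ is tangent to the boundary, so we may apply $D+b$, then $D$, then $D+b$ to the identity $y\cdot v=0$.
All functions that arise lie in $C(H^1)$ and so have traces. Since $Dy=v$, the first step gives $\La q=|v|^2-f$.
The second identity follows from
\[
D\La=\La D+(v-\La v)\cdot\na,\qquad Dq=-a\theta,\qquad D|v|^2=-2b|v|^2-2v\cdot\na q\ \text{ on }\p S .
\]
For the third, $Da=-(\g-1)a\theta$ and $(D+b)\theta=-\Delta q-\tr((\na v)^2)-3f$ give
\[
(D+b)(a\La\theta)=-a\La\Delta q+a\big[(v-\La v)\cdot\na\theta-\La\tr((\na v)^2)-(\g-1)\theta\La\theta\big],
\]
and the bracket is a quadratic term. On $\p S$ we also have
\[
(D+b)(2b|v|^2+f')=2(b'-b^2)|v|^2-4b\,v\cdot\na q+f''+bf' .
\]
Finally, $G$ is a sum of products $c(y)\,\p^\alpha v_i\,\p_jq$ with $|\alpha|\le1$. Let $D+b$ act on $\p^\alpha v_i$ and $D$ on the other two factors.
Because
\[
(D+b)\p^\alpha v=-\p^\alpha(\na q+fy)-[\p^\alpha,v\cdot\na]v,\qquad D\p_jq=-\p_j(a\theta)-\p_jv\cdot\na q,
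\]
no $b$ appears. The terms containing $f$ are obtained by substituting $-fy$ for $v$ in $G$. So $(D+b)G$ is a quadratic term plus
$(3\g-5)f\La q$, and \eqref{defg} follows.
\end{proof}

\section{The third-order energy estimate}

\begin{theorem}\label{main}
If $c_0$ is small enough, there is $C_0$ with the following property. If $[s_0,T]$ lies in the uniform phase and $n\le c_0$ on $[s_0,T]$, then
\begin{equation}\label{est}
n(s)\le C_0\,n(s_0)\exp\Big(C_0\int_{s_0}^sm\Big),\qquad s_0\le s\le T .
\end{equation}
\end{theorem}

\begin{proof}
Put $A(s)=n(s_0)+\int_{s_0}^smn$. By Gronwall's inequality it suffices to prove $n\le CA$.

\medskip\noindent{\bf Step 1. Estimate on $g$.}
Let
\[
z=\mu bv+\na q .
\]
By \eqref{sys} and \eqref{unif}, $D(bv)=-bz$. Consequently
\begin{equation}\label{z}
(D+\mu b)(bv)=-b\na q,\qquad(D+2\mu b)|z|^2=2z\cdot D\na q .
\end{equation}
Since $f=0$ and $b^2-b'=\mu b^2$, completing the square in \eqref{defg} gives
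\[
g=\Big(Q-\frac{2|\na q|^2}{\mu a}\Big)+\frac{2|z|^2}{\mu a},
\]
where the bracket is a quadratic term. We have $\|z\|_{L^\infty}\le Cm$ and $\|z\|_1+\|D\na q\|\le Cn$.
So Lemma \ref{quad} and \eqref{z} yield
\[
\|g\|_1\le Cmn,\qquad\|Dg\|\le Cmn+Cb\,\big\||z|^2\big\| .
\]
By Lemma \ref{lin}(i) and \eqref{z}, $\big\||z|^2\big\|'+2\mu b\big\||z|^2\big\|\le Cmn$. As $\mu>0$, integration gives
$\int_{s_0}^sb\big\||z|^2\big\|\le CA(s)$. Therefore
\begin{equation}\label{g}
\int_{s_0}^s\big(\|g\|_1+\|Dg\|\big)\le CA(s).
\end{equation}

\noindent{\bf Step 2. The energy inequality.}
Let $X=\Delta\theta$ and $Y=\na\Delta q-gy$. Then $y\cdot Y=0$ on $\p S$ by \eqref{b123}.
Applying $\Delta\dv$ to the second equation of \eqref{sys} and $\na\Delta$ to the first, we get
\begin{equation}\label{XY}
\begin{aligned}
(D+b)X+\dv Y&=-\sum_i[\Delta\p_i,v\cdot\na]v_i-\dv(gy),\\
DY+a\na X&=-[\na\Delta,v\cdot\na]q-[\na\Delta,a]\theta-D(gy).
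\end{aligned}
\end{equation}
Apply Lemma \ref{lin}(ii) to \eqref{sys} and to \eqref{XY}. With Lemma \ref{quad}, \eqref{g} and $\|(X,Y)\|\le Cn$, this gives
\[
\|U\|+\|X\|+\|Y\|\le CA .
\]

\noindent{\bf Step 3. Estimate on $\|U\|_3$.}
We use Lemma \ref{lin}(iii) for $q$ and $\theta$, whose Neumann data are given by \eqref{b123}, and for the potential of $v$, whose Neumann data vanish:
\[
\|\na q\|_2\le C(\|\Delta q\|_1+n^2),\qquad\|\na\theta\|_1\le C(\|X\|+n^2),\qquad\|v\|_3\le C\|\theta\|_2 .
\]
Since $\|\na\Delta q\|\le\|Y\|+Cn^2$, we find $\|U\|_3\le C(A+\|U\|_2+n^2)$. The inequality
$\|U\|_2\le C\|U\|^{1/3}\|U\|_3^{2/3}$ removes the middle term, so
\begin{equation}\label{H3}
\|U\|_3\le C(A+n^2).
\end{equation}

\noindent{\bf Step 4. Estimate on $w=b\|v\|_2$.}
By Lemma \ref{lin}(i) and the first equation in \eqref{z},
\[
w'+\mu bw\le b\|\na q\|_2+Cmb\|v\|_2\le Cb\|U\|_3 .
\]
Thus $w$ decreases whenever it exceeds $C\mu^{-1}\|U\|_3$, and $w(s)\le w(s_0)+C\sup_{[s_0,s]}\|U\|_3$.
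With \eqref{H3} we obtain $\sup_{[s_0,s]}n\le CA(s)+Cc_0\sup_{[s_0,s]}n$. For small $c_0$ the last term is absorbed.
\end{proof}

\section{Estimates for a wall starting from rest}

In this section $\cR=R_0$, the hypotheses of Theorem \ref{t1} hold, and $s_1$ is the value of $s$ at $t=1$.

\begin{lemma}\label{start}
There is $C_1$ such that, if $KL$ is small enough, the solution exists on $[0,s_1]$ and $n\le C_1KL$ there.
\end{lemma}

\begin{proof}
Let $\eta=KL$. By \eqref{h1}, $s_1\le2$, and $n(0)$, $b,b',b''$, $f,f',f'',f'''$ are all bounded by $C\eta$ on $[0,s_1]$. In particular $n\le2\|U\|_3$.
While $n\le c_0$, formula \eqref{defg} and Lemma \ref{quad} give directly
\[
\|g\|_1+\|Dg\|\le C(n^2+\eta).
\]
This replaces Step 1 above. System \eqref{XY} is unchanged because $\Delta\dv(fy)=0$. In Step 2 we now put $bv$, $fy$ and $bX$ on the right-hand sides,
where they are $O(\eta)$ in $L^2$. In Step 3 the Neumann data gain the terms $-f$ and $f'/a$, which are also $O(\eta)$. Hence
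\[
n(s)\le C\Big(\eta+n(s)^2+\int_0^sn^2\Big).
\]
For small $\eta$, continuity and Lemma \ref{loc} give the claim.
\end{proof}

At $s=s_1$ the perturbation has size $KL$, and the remaining time is of order $1/L$. Since $K$ is not small, the bound $m\le Cn$ does not
close \eqref{est}. The next lemma does, because its conclusion is independent of $M$.

\begin{lemma}\label{avg}
There is $C_2$ with the following property. Let $M\ge K$, and let $h_0$ be small in terms of $\g$ and $M$.
If $s_1\le T<s_*$ and $n\le ML$ on $[0,T]$, then $\int_{s_1}^Tm\le C_2K$.
\end{lemma}

\begin{proof}
The range $s_*-s\le1/(ML)$ contributes at most $C$ to the integral. Let $I$ be the rest of $[s_1,T]$. By \eqref{unif},
$|I|\le C/L$ and $0<b\le CML$ on $I$. Thus $b\|v\|_2\le CM^2L^2\le L$ there, and it suffices to prove
\begin{equation}\label{goal}
\|U\|_{W^{2,4}}\le CKL\quad\text{on }I.
\end{equation}
The mean $\bar\varrho$ of $\varrho$ over $S$ is conserved, and $|\bar\varrho-1|\le CKL$. Put $\sigma=\varrho/\bar\varrho-1$ and $V=(\sigma,v)$.
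Then $\sigma$ has mean zero, $\|V\|_3\le C\|U\|_3$, and it is enough to prove \eqref{goal} for $V$.
Subscripts on a constant indicate what it depends on besides $\g$.

\medskip\noindent{\bf Step 1. Reduction to finitely many radial modes.}
For $O\in SO(3)$, the pair $U^O$ also solves \eqref{sys}. So $U-U^O$ satisfies the system of Lemma \ref{lin}(ii), with $\beta_1=0$, $\beta_2=\max(b,0)$
and right-hand sides bounded by $CML|U-U^O|$; note that $b\ge-CKL$. Since $T\le C/L$, Gronwall's inequality and \eqref{h2} give
$\|V-V^O\|\le Ce^{CM}h_0L$. Averaging over $O$, we get the same bound for $\|V-\Pi V\|$.

Let $e_j$, $j\ge1$, be the normalized nonconstant radial Neumann eigenfunctions, $-\Delta e_j=\la_j^2e_j$. They are multiples of
$\sin(\la_j|y|)/|y|$ with $\tan\la_j=\la_j$, so
$\la_j=(j+\frac12)\pi-\arctan(1/\la_j)>\pi$. A signed sum of three odd multiples of $\pi/2$ is again an odd multiple. Hence
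\begin{equation}\label{nr}
|\la_j\pm\la_k\pm\la_l|\ge\frac\pi2-\frac3\pi>\frac12\qquad\text{for all }j,k,l\ge1 .
\end{equation}
Define
\[
\sigma_j=\int_S\sigma e_j,\qquad\hat v_j=\frac1{\la_j}\int_Sv\cdot\na e_j=-\frac1{\la_j}\int_S\theta e_j,\qquad
V_J=\sum_{j\le J}\Big(\sigma_je_j,\ \hat v_j\frac{\na e_j}{\la_j}\Big).
\]
The $V_J$ are the partial sums of an orthogonal expansion of $\Pi V$, and
$\sum\la_j^2(\sigma_j^2+\hat v_j^2)\le\|\na\sigma\|^2+\|\theta\|^2$. Therefore
\begin{equation}\label{tail}
\|V-V_J\|\le\delta_JL,\qquad\delta_J:=C\big(M/J+e^{CM}h_0\big).
\end{equation}

\noindent{\bf Step 2. The radial modes hardly grow.}
Let $\bar c=(\g\bar\varrho^{\g-1})^{1/2}$. Since $v$ is a gradient, on $I$ system \eqref{sys} reads
\[
\p_s\sigma+\dv\big((1+\sigma)v\big)=0,\qquad
\p_sv+bv+\na\Big(\frac{\bar c^2}{\g-1}(1+\sigma)^{\g-1}+\frac{|v|^2}2\Big)=0 .
\]
Test these equations with $e_j$ and $\na e_j$, and expand in $\sigma$. For $\alpha_j=\bar c\sigma_j+i\hat v_j$ we get
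\begin{equation}\label{ode}
\big|\alpha_j'+i\bar c\la_j\alpha_j+ib\hat v_j-B_j(V)\big|\le C_{j,M}L^3,
\end{equation}
where
\[
B_j(V)=\bar c\int_S\sigma\,v\cdot\na e_j-\frac{i\la_j}2\int_S\big((\g-2)\bar c^2\sigma^2+|v|^2\big)e_j
\]
is a bounded quadratic form on $L^2$. The damping contributes $-2b\hat v_j^2\le0$ to $(|\alpha_j|^2)'$. So, by \eqref{tail}, for $j\le J$
\[
(|\alpha_j|^2)'\le2\operatorname{Re}\big(\bar\alpha_jB_j(V_J)\big)+C_{j,M}(\delta_J+L)L^3 .
\]
Here $\bar\alpha_jB_j(V_J)$ is a linear combination, with coefficients bounded by $C_J$, of cubic monomials $P$ in $\alpha_k,\bar\alpha_k$, $k\le J$.
By \eqref{ode} and \eqref{nr}, each $P$ satisfies $|P'-i\bar c\omega P|\le C_{J,M}L^4$ with a real constant $\omega$, $|\omega|>\frac12$.
Integrating this and using $|P|\le C_ML^3$ and $|I|\le C/L$, we find $|\int_{s_1}^sP|\le C_{J,M}L^3$. Hence, for $s\in I$,
\begin{equation}\label{mode}
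|\alpha_j(s)|^2\le|\alpha_j(s_1)|^2+C_{j,M}\delta_JL^2+C_{J,M}L^3 .
\end{equation}

\noindent{\bf Step 3. Conclusion.}
At $s=s_1$ we have $f=f'=0$, so \eqref{b123} gives $|\La\sigma|+|\La\theta|\le C_ML^2$ on $\p S$. By Green's formula, at that time
\[
\Big|\la_j^3\sigma_j+\int_S\na\Delta\sigma\cdot\frac{\na e_j}{\la_j}\Big|+\Big|\la_j^3\hat v_j-\int_Se_j\Delta\theta\Big|\le C_{j,M}L^2 .
\]
Let $N\le J$. We use Lemma \ref{lin}(iii) for $V_N$, and then \eqref{mode}, Bessel's inequality and Lemma \ref{start}. On $I$ this gives
\begin{equation}\label{low}
\|V_N\|_3^2\le C\sum_{j\le N}\la_j^6|\alpha_j|^2\le CK^2L^2+C_{N,M}\delta_JL^2+C_{J,M}L^3 .
\end{equation}
Choose first $N$ large, then $J$ large, then $h_0$ small, all in terms of $\g$ and $M$, so that $\delta_N\le M^{-11}$ and the last two
terms of \eqref{low} are at most $L^2$. Then $\|V_N\|_3\le CKL$. By the embedding $H^{11/4}\subset W^{2,4}$ and interpolation,
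\[
\|V-V_N\|_{W^{2,4}}\le C\|V-V_N\|^{1/12}\|V-V_N\|_3^{11/12}\le C\delta_N^{1/12}M^{11/12}L\le CL .
\]
This proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

In both cases it suffices to show that $n\le c_0$ as long as the solution exists. Indeed, the solution is then global and has the stated
regularity by Lemma \ref{loc}, and it is irrotational by construction. In the uniform phase \eqref{scal} gives
\[
R^3\rho=\varrho,\qquad u-\frac{Lx}R=R^{-\ka}v,\qquad R\,\na_x\Big(u-\frac{Lx}R\Big)=R^{-\ka}\na v,
\]
so \eqref{c1} and \eqref{c2} follow from \eqref{small}.

\begin{proof}[\bf Proof of Theorem \ref{t2}]
The initial data are
\[
v=\ve\na\Phi_0,\qquad q=-\ve(\Phi_1+Ly\cdot\na\Phi_0)-\tfrac12\ve^2|\na\Phi_0|^2,
\]
and $b(0)=(1-\ka)L$. Thus $n(0)\le C(1+L)\ve\le\delta:=c_1\min\{1,L\}$, where $c_1$ is as small as we wish if $c$ is small.
Let $3C_0c_1\le c_0$. As long as $n\le3C_0\delta$, we have $\int_0^sm\le C\delta s_*\le Cc_1$, because $s_*=1/(\ka L)$.
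For small $c_1$, Theorem \ref{main} improves the bound to $n\le2C_0\delta$. By continuity, $n\le2C_0\delta\le c_0$ on the whole interval of existence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $M=2C_0C_1Ke^{C_0C_2K}$. Take $h_0$ so small that Lemmas \ref{start} and \ref{avg} apply and $Mh_0\le c_0$.
On $[0,s_1]$ we have $n\le C_1KL\le ML/2$. For $s\ge s_1$, as long as $n\le ML$, Theorem \ref{main} and Lemma \ref{avg} give
\[
n(s)\le C_0C_1KL\,e^{C_0C_2K}=ML/2 .
\]
By continuity, $n\le ML/2\le c_0$ on the whole interval of existence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} H. Abels, T. Ameismeier, \emph{Large times existence for thin vibrating rods}, arXiv:2109.11618.

\bibitem{BV} H. Beir\~ao da Veiga, \emph{On the barotropic motion of compressible perfect fluids},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 317--351.

\bibitem{Ch} W. Chester, \emph{Acoustic resonance in spherically symmetric waves},
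Proc. Roy. Soc. London Ser. A 434 (1991), 459--463.

\bibitem{Eb} D. G. Ebin, \emph{The initial boundary value problem for sub-sonic fluid motion},
Comm. Pure Appl. Math. 32 (1979), 1--19.

\bibitem{Gr} M. Grassin, \emph{Global smooth solutions to Euler equations for a perfect gas},
Indiana Univ. Math. J. 47 (1998), 1397--1432.

\bibitem{HJ} M. Had\v zi\'c, J. Jang, \emph{Expanding large global solutions of the equations of compressible fluid mechanics},
Invent. Math. 214 (2018), 1205--1266.

\bibitem{Ko} H. Koch, \emph{Mixed problems for fully nonlinear hyperbolic equations}, Math. Z. 214 (1993), 9--42.

\bibitem{KY} E. Kurihara, T. Yano, \emph{Nonlinear analysis of periodic modulation in resonances of cylindrical and spherical
acoustic standing waves}, Phys. Fluids 18 (2006), 117107.

\bibitem{Ol} T. A. Oliynyk, \emph{Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant},
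Comm. Math. Phys. 346 (2016), 293--312.

\bibitem{Sc} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994), 476--512.

\bibitem{Se} D. Serre, \emph{Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible},
Ann. Inst. Fourier 47 (1997), 139--153.

\bibitem{SS} S. Shkoller, T. C. Sideris, \emph{Global existence of near-affine solutions to the compressible Euler equations},
Arch. Ration. Mech. Anal. 234 (2019), 115--180.

\bibitem{XY} G. Xu, H. Yin, \emph{The global existence and large time behavior of smooth compressible fluid in an infinitely
expanding ball, I: 3D Euler equations}, arXiv:1706.01183.

\bibitem{YZ} H. Yin, L. Zhang, \emph{On compressible smooth viscous fluids in slowly expanding balls},
Anal. Theory Appl. 35 (2019), 28--65.

\end{thebibliography}

\end{document}
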